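\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Db}{\cat{D}^{\mathrm{b}}}
\newcommand{\ko}{\mathscr{O}}
\newcommand{\ks}{k^{s}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
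\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Euler forms and del Pezzo surfaces]{Euler forms and
rationality of del Pezzo surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auel and Bernardara that a del
Pezzo surface of Picard rank one, or of degree at least five, over an
arbitrary field is rational exactly when it is categorically
representable in dimension $0$. The classification of three-block
exceptional collections, and the case analysis built on it, are
replaced by one $3\times3$ determinant and the Galois invariance of
the class of a point.
\end{abstract}

\maketitle

\section*{Introduction}

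Bondal and Orlov \cite{BO} proposed to study the birational geometry
of a variety through semiorthogonal decompositions of its derived
category. The notion of \emph{categorical representability}, due to
Bernardara and Bolognesi \cite{BB}, turns this proposal into a
possible test for rationality. For a surface $S$ over a field $k$, the
test asks whether $\Db(S)$ decomposes into derived categories of
finite separable extensions of $k$.

Auel and Bernardara proved that the test gives the right answer for
two large classes of del Pezzo surfaces. To state their theorem, let
$\cat{A}_S$ be the orthogonal complement of $\ko_S$ in $\Db(S)$, and
let the \emph{index} $\ind(S)$ be the least positive degree of a
zero-cycle on $S$.

\begin{theoremintro}[{\cite[Thm.~1]{AB}}]\label{thm:main}
Let $S$ be a del Pezzo surface of degree $d$ over an arbitrary field
$k$. If $S$ has Picard rank one, then $k$-rationality of $S$ is
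equivalent to its categorical representability in dimension $0$. If
$d\geq5$, then, whatever the Picard rank, the following conditions are
equivalent:
\begin{enumerate}
\item\label{it:rat} $S$ is $k$-rational;
\item\label{it:pt} $S(k)\neq\varnothing$;
\item\label{it:rep} $S$ is categorically representable in dimension $0$;
\item\label{it:A} $\cat{A}_S$ is representable in dimension $0$;
\item\label{it:ind} $\ind(S)=1$.
\end{enumerate}
\end{theoremintro}

We have added condition \ref{it:ind} to the statement, since our proof
passes through it.

The difficulty is that a decomposition witnessing \ref{it:rep} is
arbitrary, and need not come from the geometry of $S$. In \cite{AB},
this is overcome by the theorem of Karpov and Nogin \cite{KN}, which
classifies three-block exceptional collections up to mutation. For
$d\leq4$ there are ten types, and each is shown not to descend to $k$.
For $d\geq5$ the given decomposition is mutated to a standard one,
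whose Brauer classes are then studied degree by degree. This uses
To\"en's derived Azumaya algebras \cite{To}, Clifford algebras of
quadratic pairs, and the work of Blunk, Sierra, and Smith
\cite{Bl,BSS} in degree $6$.

Our proof needs none of these results, because it never identifies the
given decomposition. We only use that its generators form a basis of
the Galois invariant part of the geometric Grothendieck group. The
class of a point is invariant, and this gives $\ind(S)=1$. In Picard
rank one the basis has three elements. If $n_1,n_2,n_3$ are the
degrees of the corresponding fields, then a rank count and the
determinant of the Euler form give
\[
n_1+n_2+n_3=12-d,\qquad n_1n_2n_3\mid d.
\]
The sum of three positive integers exceeds their product by at most
$2$, so $d\geq5$. In the other direction, one sequence of mutations
produces a Galois stable collection on the blow-up of $\PP^2$ in up to
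four points, and one lemma descends it when the index is $1$.

Like \cite{AB}, we quote the classical rationality and nonrationality
theorems for del Pezzo surfaces. They are stated in
Theorem~\ref{thm:classical} and do not involve derived categories.

Several ingredients have precedents. For collections of objects with
endomorphism algebra $k$, Vial \cite{Vi} used the determinant of the
Euler form to constrain the N\'eron--Severi lattice, and also obtained
a zero-cycle of degree one. This is the closest earlier argument; the
additional point here is to play the determinant against the geometric
rank when the endomorphism fields are larger than $k$. That
$d\,n_1n_2n_3$ is a square for a three-block collection is visible in
the Markov-type equations of \cite{KN}. B\"ohning, von Bothmer, and
Tschinkel \cite[Thm.~21]{BBT} used classes in $K_0$ to exclude
invariant collections on one quartic del Pezzo surface with a finite
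group action. Reading the index from second Chern classes is an idea
of Hassett and Tschinkel \cite[Lemma~8]{HT}. The collections that we
construct are, up to mutation, those of \cite{KN} and \cite{Or}, and
in degree $6$ our mutations are the ones in \cite[\S9]{AB}. Descent of
Galois stable collections is developed in general in \cite{BDM}.

More recently, Elagin, Schneider, and Shinder \cite{ESS} characterized
rational surfaces over perfect fields by their \emph{atomic}
decompositions, also passing through the index. Their criterion
concerns a distinguished mutation class of decompositions, constructed
using \cite{KN} and the classification of Sarkisov links, whereas
Theorem~\ref{thm:main} concerns all decompositions. Lin and Zhang
\cite{LZ} treat arbitrary surfaces, under the stronger hypothesis of a
full exceptional collection of line bundles.

{\small
\subsection*{Structure}
Part 1 recalls what we need about exceptional collections
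(Section~\ref{sec:exc}), descent (Section~\ref{sec:descent}), and del
Pezzo surfaces (Section~\ref{sec:surfaces}). Part 2 contains the
proof. Section~\ref{sec:euler} derives the two numerical consequences
of representability, Section~\ref{sec:high} treats surfaces of degree
at least $5$ and index $1$, and Section~\ref{sec:proof} concludes.

\subsection*{Notations}
We fix a separable closure $\ks$ of $k$ and put $G=\Gal(\ks/k)$. A bar
denotes base change to $\ks$. Throughout, $S$ is a del Pezzo surface
over $k$: it is smooth, projective, and geometrically integral, and
$\omega_S^{-1}$ is ample. We write $K$ for its canonical class,
$d=K^2$ for its degree, and $\rho(S)=\rk\Pic(S)=\rk\Pic(\ol S)^G$ for
its Picard rank. We define $\cat{A}_S$ by
$\Db(S)=\sod{\ko_S,\cat{A}_S}$. By Serre duality, the categories
$\sod{\ko_S}^\perp$ and $\sod{\omega_S}^\perp$ are twists of
$\cat{A}_S$ by line bundles, so the choice among the three is
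immaterial.
\par}

\part{Background on exceptional collections and del Pezzo surfaces}

\section{Exceptional collections and categorical representability}
\label{sec:exc}

\begin{definition}[\cite{BB,AB}]
A $k$-linear triangulated category is \emph{representable in dimension
$0$} if it has a semiorthogonal decomposition in which each component
is equivalent to an admissible subcategory of $\Db(Y)$, for some
smooth projective connected $k$-variety $Y$ of dimension $0$. The
surface $S$ is \emph{categorically representable in dimension $0$} if
this holds for $\Db(S)$.
\end{definition}

Following \cite{BDLM}, we call an object $E$ of $\Db(S)$ \emph{\'etale
exceptional} if $\Ext^*(E,E)$ is concentrated in degree $0$ and is a
finite separable field extension $l$ of $k$. A sequence
$E_1,\dots,E_m$ of such objects is an \emph{\'etale exceptional
collection} if $\Ext^*(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it
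generates $\Db(S)$, and it is a \emph{block} if $\Ext^*(E_j,E_i)=0$
for all $j\neq i$. On $\ol S$ these are the usual notions, and we drop
the word \'etale.

The finite direct sums of shifts of $E$ form a triangulated
subcategory $\sod{E}\simeq\Db(l)$. The subcategory generated by an
\'etale exceptional collection is admissible, by the argument of
\cite[Thm.~3.2]{Bo} with evaluation maps formed over the fields
$\End(E_i)$. In particular, a collection is full exactly when its
orthogonal vanishes. On the other hand, a variety $Y$ as in the
definition is the spectrum of a finite separable field extension $l$,
and the only nonzero admissible subcategory of $\Db(l)$ is $\Db(l)$
itself. Hence \emph{$\Db(S)$, or $\cat{A}_S$, is representable in
dimension $0$ if and only if it is generated by an \'etale exceptional
collection.}

We will often use flat base change:
\begin{equation}\label{eq:bc}
\Ext^*(\ol A,\ol B)=\Ext^*(A,B)\otimes_k\ks
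\qquad\text{for $A,B$ in $\Db(S)$.}
\end{equation}

\begin{lemma}\label{lem:bc}
Let $E_1,\dots,E_m$ be an \'etale exceptional collection on $S$, and
put $n_i=\dim_k\End(E_i)$. Then $\ol{E_i}$ is the direct sum of a
block of $n_i$ exceptional objects, which $G$ permutes transitively up
to isomorphism. These blocks form an exceptional collection on
$\ol S$, which is full if and only if $E_1,\dots,E_m$ is full.
\end{lemma}

\begin{proof}
By \eqref{eq:bc}, the algebra $\Ext^*(\ol{E_i},\ol{E_i})$ is a product
of $n_i$ copies of $\ks$, and $G$ permutes its primitive idempotents
transitively. Idempotents split in $\Db(\ol S)$, which gives the
blocks. They are semiorthogonal by \eqref{eq:bc}.

If the $E_i$ generate $\Db(S)$, then the category generated by the
blocks contains all powers of $\omega_{\ol S}$, so its orthogonal
vanishes by ampleness. Conversely, suppose that the blocks generate
$\Db(\ol S)$. If $A$ is orthogonal to all $E_i$, then $\ol A=0$ by
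\eqref{eq:bc}, and so $A=0$.
\end{proof}

Finally, recall three \emph{mutations}, each of which turns a full
exceptional collection on $\ol S$ into another one \cite{Bo,BK}. An
adjacent pair $(A,B)$ may be replaced by $(L_AB,A)$ or by $(B,R_BA)$,
where the new objects are defined by the triangles
\[
L_AB\longrightarrow\Ext^*(A,B)\otimes A\longrightarrow B,\qquad
R_BA\longrightarrow A\longrightarrow\Ext^*(A,B)^\vee\otimes B.
\]
Also, the first object may be tensored by $\omega_{\ol S}^{-1}$ and
moved to the end.

\section{Descent for exceptional bundles}\label{sec:descent}

The obstruction to descending a Galois invariant bundle is a Brauer
class, cf.\ \cite{AEJ}. A standard determinant argument bounds its
order.

\begin{lemma}\label{lem:descent}
Let $V$ be an exceptional vector bundle on $\ol S$, and let $l$ be the
fixed field of the stabilizer in $G$ of its isomorphism class. If
$\ind(S)=1$ and $\rk(V)$ is coprime to $\chi(V)$, then $V$ is the base
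change of a vector bundle on $S_l$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $k'/k$ such that $V$ comes from a
bundle $V'$ on $S_{k'}$. Then $l\subset k'$; put $\Gamma=\Gal(k'/l)$.
For $g\in\Gamma$, flat base change shows that $\Hom(g^*V',V')$ is a
line spanned by an isomorphism. So $V'$ has a $g$-semilinear
automorphism $\phi_g$, unique up to a scalar, and
\[
\phi_g\phi_h=c(g,h)\,\phi_{gh}
\]
for a $2$-cocycle $c$ of $\Gamma$ with values in $(k')^\times$.

Let $Z\subset S$ be a closed subscheme, let $i\geq0$, and let $N$ be
the dimension of $H^i(Z_{k'},V'|_{Z_{k'}})$ over $k'$. The $\phi_g$
act semilinearly on this space. If $e$ spans its top exterior power
and $\phi_g(e)=a_ge$, then $a_g\,g(a_h)=c(g,h)^Na_{gh}$. Thus $N$
kills the cohomology class of $c$. Taking $Z=S$ and all $i$, we see
that $\chi(V)$ kills it. Taking for $Z$ a closed point $x$, we see
that $\rk(V)\deg(x)$ kills it, and hence so does $\rk(V)$, since
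$\ind(S)=1$. Therefore $c$ is a coboundary. After rescaling, the
$\phi_g$ form a Galois descent datum on $V'$.
\end{proof}

\section{Classical results on del Pezzo surfaces}\label{sec:surfaces}

By a theorem of Coombes \cite{Coo} (see also \cite[Thm.~1.6]{VA}), the
surface $\ol S$ is either $\PP^1\times\PP^1$ or the blow-up of $\PP^2$
in $r=9-d$ distinct $\ks$-points, no three of them collinear. In the
second case, let $H$ be the pull-back of the class of a line and let
$L_1,\dots,L_r$ be the exceptional curves, so that $K=-3H+\sum L_i$.
The theorems of Beilinson \cite{Be} and Orlov \cite{Or} provide, in
the two cases, the full exceptional collections
\begin{gather}
\Db(\ol S)=\sod{\ko,\ \ko(1,0),\ \ko(0,1),\ \ko(1,1)},
\label{eq:quadric}\\
\Db(\ol S)=\sod{\ko(-H),\ \ko,\ \ko(H),\ \ko_{L_1},\dots,\ko_{L_r}}.
\label{eq:orlov}
\end{gather}
So $K_0(\ol S)$ is free of rank $12-d$. Consider the $G$-equivariant
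homomorphism
\begin{equation}\label{eq:K0}
(\rk,c_1,\chi)\colon K_0(\ol S)\longrightarrow
\ZZ\oplus\Pic(\ol S)\oplus\ZZ.
\end{equation}
It sends the class $p$ of the structure sheaf of a $\ks$-point to
$(0,0,1)$. This element and the images of the line bundles generate
the target, which is also free of rank $12-d$. Hence \eqref{eq:K0} is
an isomorphism. In particular, \emph{$p$ is $G$-invariant, and
$K_0(\ol S)^G$ has rank $\rho(S)+2$.}

We use the following results from birational geometry.

\begin{theorem}\label{thm:classical}
Let $S$ be a del Pezzo surface of degree $d$ over a field $k$.
\begin{itemize}
\item[(a)] \textup{(Manin)} If $d\geq5$, then $S$ is $k$-rational if
and only if $S(k)\neq\varnothing$.
\item[(b)] \textup{(Enriques, Swinnerton-Dyer)} If $d=5$, then
$S(k)\neq\varnothing$.
\item[(c)] \textup{(Segre, Manin, Iskovskikh)} If $S$ is $k$-rational
and $\rho(S)=1$, then $d\geq5$.
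\end{itemize}
\end{theorem}

For (a) and (b), see \cite[Thm.~29.4]{Ma} and, over arbitrary fields,
\cite[\S2]{VA} or \cite[\S9.4]{Po}. The ``only if'' part of (a) is the
Lang--Nishimura theorem. For (c) over perfect fields, see
\cite[Thm.~3.3.1]{MT} or \cite[\S4]{Is}. The general case of (c)
follows by passing to the perfect closure of $k$. This preserves
rationality and degree, and it changes neither $G$ nor the geometric
Picard group, hence not the Picard rank.

\part{The rationality criterion}

\section{The index, and del Pezzo surfaces of Picard rank 1}
\label{sec:euler}

The next proposition is all that we need to know about an arbitrary
decomposition.

\begin{proposition}\label{prop:euler}
Suppose that $S$ is categorically representable in dimension $0$. Then
$\ind(S)=1$. If moreover $\rho(S)=1$, then $d\geq5$.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_m$ be a full \'etale exceptional collection, and put
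$n_i=\dim_k\End(E_i)$. By Lemma~\ref{lem:bc}, the exceptional summands
of the $\ol{E_i}$ give a basis of $K_0(\ol S)$ that is permuted by
$G$. Its orbit sums are the classes $[\ol{E_i}]$, which therefore form
a $\ZZ$-basis of $K_0(\ol S)^G$. Comparing ranks, we find
\begin{equation}\label{eq:sum}
m=\rho(S)+2,\qquad n_1+\dots+n_m=12-d.
\end{equation}

The class $p$ is invariant, so it is an integral combination of the
$[\ol{E_i}]$. Thus $p=\ol{\xi}$ for some $\xi\in K_0(S)$. Then
$c_2(\xi)$ is a zero-cycle class on $S$ of degree $\deg c_2(p)=-1$,
and so $\ind(S)=1$.

Now let $\rho(S)=1$, so that $m=3$. Consider the Euler form
$\chi(A,B)=\sum(-1)^j\dim\Ext^j(A,B)$ on $K_0(\ol S)^G$. In the basis
$[\ol{E_1}],[\ol{E_2}],[\ol{E_3}]$, its matrix is upper triangular
with diagonal $n_1,n_2,n_3$. By Riemann--Roch and Serre duality, its
matrix on the three invariant classes $[\ko],[\ko(-K)],p$ is
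\[
\begin{pmatrix}1&d+1&1\\ 1&1&1\\ 1&1&0\end{pmatrix},
\]
which has determinant $d$. If $M$ is the integer matrix expressing
these three classes in the basis, then
\begin{equation}\label{eq:product}
d=(\det M)^2\,n_1n_2n_3.
\end{equation}
In particular, $n_1n_2n_3\leq d$. Positive integers satisfy
$a+b\leq ab+1$, and applying this twice gives
\[
12-d=n_1+n_2+n_3\leq n_1n_2n_3+2\leq d+2.
\]
Hence $d\geq5$.
\end{proof}

\begin{remark}
In Picard rank one, \eqref{eq:sum} and \eqref{eq:product} even
determine the degrees $n_i$. Up to order, they are $(1,1,5)$,
$(1,2,3)$, $(1,1,2)$, and $(1,1,1)$ for $d=5$, $6$, $8$, and $9$,
respectively. There is no solution for $d=7$.
\end{remark}

\section{Del Pezzo surfaces of degree at least 5}\label{sec:high}

\subsection{A Galois stable collection}
A block on $\ol S$ is \emph{$G$-stable} if $G$ permutes the
isomorphism classes of its members.

\begin{lemma}\label{lem:collection}
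If $d\geq5$, then $\ol S$ has a full exceptional collection that is a
sequence of $G$-stable blocks, the first of which is $\{\ko\}$. All
its members are line bundles, except, when $d=5$, for one vector
bundle $F$ with $\rk(F)=2$ and $\chi(F)=5$.
\end{lemma}

\begin{proof}
On $\PP^1\times\PP^1$ we take \eqref{eq:quadric}, with the two rulings
as the middle block. Otherwise $\ol S$ is the blow-up of $\PP^2$ in
$r\leq4$ points. Put
\[
C_i=H-L_i,\qquad H'=-K-H=2H-L_1-\dots-L_r.
\]
We have $\Ext^*(\ko(H),\ko_{L_i})=\ks$ in degree $0$, and the kernel
of the surjection $\ko(H)\to\ko_{L_i}$ is $\ko(C_i)$. Hence left
mutation through $\ko(H)$ turns the block $\{\ko_{L_i}\}$ of
\eqref{eq:orlov} into the block $\{\ko(C_i)\}$. Moving $\ko(-H)$ to
the end then gives
\begin{equation}\label{eq:uniform}
\Db(\ol S)=\sod{\ko,\ \ko(C_1),\dots,\ko(C_r),\ \ko(H),\ \ko(H')}.
\end{equation}

We make two observations. First, for $I\subset\{1,\dots,r\}$, the
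cohomology of $\ko(H-\sum_{i\in I}L_i)$ consists of the kernel and the
cokernel of the evaluation map $H^0(\PP^2,\ko(1))\to(\ks)^I$. Since no
three of the points are collinear,
\begin{equation}\label{eq:coh}
H^*\Bigl(\ol S,\ko\bigl(H-\textstyle\sum_{i\in I}L_i\bigr)\Bigr)=
\begin{cases}
0&\text{if }|I|=3,\\
\ks\text{ in degree }1&\text{if }|I|=4.
\end{cases}
\end{equation}

Second, $G$ preserves the following two subsets of $\Pic(\ol S)$:
\[
\mathcal C=\{D: D^2=0,\ K\cdot D=-2\},\qquad
\mathcal H=\{D: D^2=1,\ K\cdot D=-3\}.
\]
Write $D=aH-\sum b_iL_i$. For $D\in\mathcal C$ we have $\sum b_i=3a-2$
and $\sum b_i^2=a^2$, so the Cauchy--Schwarz inequality gives
$(3a-2)^2\leq4a^2$. For $D\in\mathcal H$ and $r\leq3$ we have
$\sum b_i=3a-3$ and $\sum b_i^2=a^2-1$, so $(3a-3)^2\leq3(a^2-1)$. In
both cases $a\in\{1,2\}$. Then $\sum b_i^2=\sum b_i$, and every $b_i$
is $0$ or $1$. This determines $\mathcal C$ and $\mathcal H$ in the
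cases below.

\smallskip
\emph{Case $r\leq2$.} Here $\mathcal C=\{C_1,\dots,C_r\}$ and
$\mathcal H=\{H\}$. So $H$ and $H'=-K-H$ are invariant, and
\eqref{eq:uniform} is the required collection.

\smallskip
\emph{Case $r=3$.} Here $\mathcal C=\{C_1,C_2,C_3\}$ and
$\mathcal H=\{H,H'\}$. The last two members of \eqref{eq:uniform} form
a block, by \eqref{eq:coh} applied to $H'-H$. Again \eqref{eq:uniform}
is the required collection.

\smallskip
\emph{Case $r=4$.} Here $\mathcal C=\{C_1,\dots,C_4,H'\}$. The
corresponding five line bundles form a block, by \eqref{eq:coh}
applied to $H'-C_i$. By \eqref{eq:coh} applied to $H'-H$, the right
mutation of $\ko(H)$ through $\ko(H')$ is an extension
\[
0\longrightarrow\ko(H')\longrightarrow F\longrightarrow\ko(H)
\longrightarrow0.
\]
It has rank $2$, and $\chi(F)=2+3=5$ by Riemann--Roch. We obtain
\[
\Db(\ol S)=\sod{\ko,\ \ko(C_1),\dots,\ko(C_4),\ko(H'),\ F}.
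\]
The group $G$ permutes the first six members, so it preserves their
orthogonal $\sod{F}$. A conjugate of $F$ is thus a bundle of rank $2$
in $\sod{F}$, and is therefore isomorphic to $F$.
\end{proof}

\subsection{Surfaces of index 1}

\begin{proposition}\label{prop:rep}
If $d\geq5$ and $\ind(S)=1$, then $\cat{A}_S$ is representable in
dimension $0$.
\end{proposition}

\begin{proof}
The members of a block can be listed in any order, so we may assume
that each block in Lemma~\ref{lem:collection} is a single $G$-orbit.
Choose a member $V_i$ of the $i$th block, and let $l_i$ be the fixed
field of its stabilizer. Its rank is coprime to its Euler
characteristic, so by Lemma~\ref{lem:descent} it descends to
$S_{l_i}$. Let $E_i$ be the direct image on $S$ of the descended
bundle. For the first block we take $E_1=\ko_S$.

The bundle $\ol{E_i}$ is the direct sum of the $[l_i:k]$ conjugates of
$V_i$, that is, of the members of the $i$th block. By \eqref{eq:bc},
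the $E_i$ are semiorthogonal, and $\Ext^*(E_i,E_i)$ is concentrated in
degree $0$ and has dimension $[l_i:k]$. This algebra contains $l_i$,
so it equals $l_i$. Thus the $E_i$ form an \'etale exceptional
collection, which is full by Lemma~\ref{lem:bc}. Its members other
than $E_1$ generate $\cat{A}_S$.
\end{proof}

The next statement is classical, see \cite{Cor}. We include a proof
that covers imperfect fields.

\begin{proposition}\label{prop:point}
If $d\geq5$ and $\ind(S)=1$, then $S(k)\neq\varnothing$.
\end{proposition}

\begin{proof}
For $d=5$ this is Theorem~\ref{thm:classical}(b).

If $\ol S=\PP^1\times\PP^1$, then $\ko(1,1)$ descends to $S$ by
Lemma~\ref{lem:descent}, and embeds it as a quadric in $\PP^3_k$. This
quadric has a closed point of odd degree. By Springer's theorem
\cite[Cor.~18.5]{EKM}, valid in every characteristic, such a quadric
has a $k$-point.

If $\ol S$ is the blow-up of $\PP^2$ in at most two points, we saw in
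the proof of Lemma~\ref{lem:collection} that $H$ is invariant. So
$\ko(H)$ descends to $S$ and defines a birational morphism
$S\to\PP^2_k$, and Theorem~\ref{thm:classical}(a) applies.

There remains $d=6$. The union of the six $(-1)$-curves of $\ol S$ is
$G$-stable, so its complement comes from an open subset $U\subset S$.
We have $\ol U=\Spec\ks[t_1^{\pm1},t_2^{\pm1}]$, the complement of a
triangle in $\PP^2$. Each closed point $x$ of $S$ lies on an integral
curve that meets $U$ and is regular at $x$: for local parameters $u,v$
at $x$, all but finitely many of the curves given locally by $u=v^n$
will do. On the normalization of this curve, $x$ is linearly
equivalent to a divisor supported over $U$. Hence there is a
zero-cycle $z$ of degree $1$ supported in $U$. Write
$\ol z=\sum m_y\,y$, a sum over closed points of $\ol U$, and define
\[
\varepsilon\colon\ko(\ol U)^\times\longrightarrow(\ks)^\times,\qquad
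\varepsilon(f)=\prod_y N_{\ks(y)/\ks}\bigl(f(y)\bigr)^{m_y}.
\]
This homomorphism is $G$-equivariant because $z$ is defined over $k$,
and it is the identity on constants because $\deg z=1$. Every unit has
the form $c\,t_1^at_2^b$. So $\varepsilon$ is evaluation at a unique
point of $U(\ks)$, namely $(\varepsilon(t_1),\varepsilon(t_2))$. By
uniqueness this point is fixed by $G$, and it lies in $U(k)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $d\geq5$. Conditions \ref{it:rat} and \ref{it:pt}
are equivalent by Theorem~\ref{thm:classical}(a). Clearly \ref{it:pt}
implies \ref{it:ind}, and the converse is
Proposition~\ref{prop:point}. Next, \ref{it:ind} implies \ref{it:A} by
Proposition~\ref{prop:rep}, and \ref{it:A} implies \ref{it:rep}
because $\Db(S)=\sod{\ko_S,\cat{A}_S}$. Finally, \ref{it:rep} implies
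\ref{it:ind} by Proposition~\ref{prop:euler}.

Suppose now that $\rho(S)=1$ and $d\leq4$. Then $S$ is not
$k$-rational by Theorem~\ref{thm:classical}(c), and it is not
categorically representable in dimension $0$ by
Proposition~\ref{prop:euler}. Together with the case $d\geq5$, this
proves the assertion on surfaces of Picard rank one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEJ} J.~Kr.~Arason, R.~Elman, and B.~Jacob, \emph{On
indecomposable vector bundles}, Comm. Algebra \textbf{20} (1992),
1323--1351.

\bibitem{AB} A.~Auel and M.~Bernardara, \emph{Semiorthogonal
decompositions and birational geometry of del Pezzo surfaces over
arbitrary fields}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018),
1--64. Statements and numbering refer to arXiv:1511.07576.

\bibitem{BDLM} M.~Ballard, A.~Duncan, A.~Lamarche, and P.~McFaddin,
\emph{Consequences of the existence of exceptional collections in
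arithmetic and rationality}, arXiv:2009.10175.

\bibitem{BDM} M.~Ballard, A.~Duncan, and P.~McFaddin, \emph{On derived
categories of arithmetic toric varieties}, arXiv:1709.03574.

\bibitem{Be} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and
problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978),
214--216.

\bibitem{BB} M.~Bernardara and M.~Bolognesi, \emph{Categorical
representability and intermediate Jacobians of Fano threefolds}, in:
Derived categories in algebraic geometry, Eur. Math. Soc., 2012,
1--25.

\bibitem{Bl} M.~Blunk, \emph{Del Pezzo surfaces of degree 6 over an
arbitrary field}, J. Algebra \textbf{323} (2010), 42--58.

\bibitem{BSS} M.~Blunk, S.~J.~Sierra, and S.~P.~Smith, \emph{A derived
equivalence for a degree 6 del Pezzo surface over an arbitrary field},
J. K-Theory \textbf{8} (2011), 481--492.

\bibitem{BBT} C.~B\"ohning, H.-C.~Graf von Bothmer, and Yu.~Tschinkel,
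\emph{Equivariant birational types and derived categories},
arXiv:2311.15881.

\bibitem{Bo} A.~Bondal, \emph{Representations of associative algebras
and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors,
Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990),
519--541.

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Derived categories of
coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II,
47--56.

\bibitem{Coo} K.~Coombes, \emph{Every rational surface is separably
split}, Comment. Math. Helv. \textbf{63} (1988), 305--311.

\bibitem{Cor} D.~Coray, \emph{Points alg\'ebriques sur les surfaces de
Del Pezzo}, C. R. Acad. Sci. Paris S\'er. A \textbf{284} (1977),
1531--1534.

\bibitem{ESS} A.~Elagin, J.~Schneider, and E.~Shinder, \emph{Atomic
decompositions for derived categories of $G$-surfaces},
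arXiv:2512.05064.

\bibitem{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The
algebraic and geometric theory of quadratic forms}, Colloq. Publ.
\textbf{56}, Amer. Math. Soc., 2008.

\bibitem{HT} B.~Hassett and Yu.~Tschinkel, \emph{Rational points on K3
surfaces and derived equivalence}, in: Brauer groups and obstruction
problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017, 87--113.

\bibitem{Is} V.~A.~Iskovskikh, \emph{Factorization of birational maps
of rational surfaces from the viewpoint of Mori theory}, Russian Math.
Surveys \textbf{51} (1996), 585--652.

\bibitem{KN} B.~V.~Karpov and D.~Yu.~Nogin, \emph{Three-block
exceptional collections over del Pezzo surfaces}, Izv. Math.
\textbf{62} (1998), 429--463.

\bibitem{LZ} X.~Lin and S.~Zhang, \emph{Orlov's rationality conjecture
for surfaces}, arXiv:2609.21807.

\bibitem{Ma} Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry,
arithmetic}, 2nd ed., North-Holland, 1986.

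\bibitem{MT} Yu.~I.~Manin and M.~A.~Tsfasman, \emph{Rational
varieties: algebra, geometry and arithmetic}, Russian Math. Surveys
\textbf{41} (1986), no.~2, 51--116.

\bibitem{Or} D.~Orlov, \emph{Projective bundles, monoidal
transformations, and derived categories of coherent sheaves}, Russian
Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{Po} B.~Poonen, \emph{Rational points on varieties}, Grad.
Stud. Math. \textbf{186}, Amer. Math. Soc., 2017.

\bibitem{To} B.~To\"en, \emph{Derived Azumaya algebras and generators
for twisted derived categories}, Invent. Math. \textbf{189} (2012),
581--652.

\bibitem{VA} A.~V\'arilly-Alvarado, \emph{Arithmetic of del Pezzo
surfaces}, in: Birational geometry, rational curves, and arithmetic,
Springer, 2013, 293--319.

\bibitem{Vi} C.~Vial, \emph{Exceptional collections, and the
N\'eron--Severi lattice for surfaces}, Adv. Math. \textbf{305} (2017),
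895--934.

\end{thebibliography}

\end{document}
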